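# Optimal-Stretch Tree Embeddings in $O(m\log^{1/2+\varepsilon}n)$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed $\varepsilon>0$, we sample a dominating tree with expected stretch $O(\log n)$ for a weighted graph in worst-case time $O(m\log^{1/2+\varepsilon}n)$. The best previous bound was $O(m\log n)$. For average stretch with respect to prescribed edge demands, expected time $O(m\log^\varepsilon n)$ suffices.

## 1. Introduction

Let $G=(V,E,w)$ be a connected simple undirected graph with $n$ vertices, $m$ edges and shortest-path metric $d$. A weighted tree $T$ whose nodes include $V$ is *dominating* if $d_T(u,v)\ge d(u,v)$ for all $u,v\in V$. A random dominating tree has *expected stretch* $D$ if $\mathbb E\,d_T(u,v)\le D\,d(u,v)$ for every pair.

**Previous results.** Fakcharoenphol, Rao and Talwar [FRT] achieved expected stretch $O(\log n)$, which is optimal [Bar]. Mendel and Schwob [MS] sampled such trees in expected time $O(m\log^3n)$. Blelloch, Gu and Sun [BGS] improved this to $O(m\log n)$ with high probability, and Kyng, Probst Gutenberg and Rieder [KPR] matched that bound by another method. Hajiaghayi [Haj] recently obtained logarithmic stretch with spanning trees, in polynomial but not near-linear time.

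When $m\ge n^{1+\Omega(1)}$, first computing a constant-stretch spanner [BS] gives linear expected time. For general graphs, to my knowledge, no $o(m\log n)$ bound was known.

**New results.** We use the randomized word RAM, with positive integer weights that fit in a word. This covers the $O(\log n)$-bit setting of [BGS] and the polynomially bounded weights of [KPR]. Longer words are allowed, and our bounds do not depend on the aspect ratio.

**Theorem 1.** Fix $\varepsilon\in(0,1/2)$. In worst-case time $O(m\log^{1/2+\varepsilon}n)$ one can sample a dominating tree $T$ with $O(n)$ nodes such that
$$\mathbb E\,d_T(u,v)\le O(\varepsilon^{-1}\log n)\,d(u,v)\qquad\text{for all }u,v\in V.$$

**Theorem 2.** There is an absolute constant $C$ such that, if $m\ge n\log^Cn$, expected stretch $O(\log n)$ can be achieved in worst-case time $O(m\sqrt{\log n}\,(\log\log n)^{5/2})$.

**Theorem 3.** Fix $\varepsilon\in(0,1/2)$. Given word-size demands $\delta_e\ge0$, one can sample in expected time $O(m\log^\varepsilon n)$ a dominating tree with
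$$\mathbb E\sum_{e=uv}\delta_e\frac{d_T(u,v)}{w_e}\le O(\varepsilon^{-1}\log n)\sum_e\delta_e.$$

As in [BGS], the output need not have the exact FRT distribution. Whether linear time is possible remains open.

**Outline.** We run FRT on a graph $H$ that is smaller than $G$ by a large polylogarithmic factor, and then extend the result to $V$. The graph $H$ need not preserve distances up to a constant. It is enough that the $H$-distance to a random vertex set varies little, in expectation, across each omitted edge.

We enforce this condition in $O(\log n)$ rounds. Each round draws a random threshold $\tau$ and adds the edges that violate the condition by a factor greater than $\tau$. Scanning every edge in every round would cost $m\log n$. Instead, a clustering built from random walks finds all these edges while examining roughly a $\sqrt{\log n}/\tau$ fraction of the edges. Summing over $\tau$ gives the square root. The $\varepsilon$ comes from reducing the number of vertices.

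## 2. Conventions

Let $L$ be the least power of two with $2^L\ge m$, and let $\lambda=\log_2L$. Thus $L=\Theta(\log n)$. We assume that $n$ is large in terms of $\varepsilon$, and otherwise run FRT directly. Constants in running times may depend on $\varepsilon$. Constants in stretch bounds are absolute.

Arithmetic and $\lfloor\log_2\rfloor$ on $O(1)$ words take constant time. Thorup's deterministic priority queue [Tho] takes $O(\log\log N)$ time per operation on $N$ integer keys. Hence sorting and Dijkstra's algorithm cost $O(\lambda)$ per item or edge.

We use two simple facts repeatedly.

- Conditioning on an event of probability at least $1/2$ at most doubles a nonnegative expectation.
- A minimum spanning tree can be computed in $O(m\lambda)$ time, is dominating, and stretches each edge by at most $m$. Outputting it on a failure event of probability $O(1/m)$ therefore adds $O(1)$ to the expected stretch.

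## 3. Clustering by random walks

**Lemma 4.** There is an absolute integer $C_1\ge3$ with the following property. Let $\Gamma$ be a loopless multigraph with $\nu\le m$ vertices and $\mu\le m^2$ edges, and let $1\le t\le L^2$ be a power of two. In time $O((\nu+\mu)L^{C_1})$ one can sample a map $c:V(\Gamma)\to V(\Gamma)$ such that:

(a) The expected number of edges $aa'$ with $c(a)\ne c(a')$ is $O(\mu\sqrt{L/t})$.

(b) Fix $y\ge2$ and a function $g$ that changes by at most $1$ along each edge. The expected total degree of the vertices $a$ with $|g(a)-g(c(a))|>y$ is $O(\mu(e^{-y^2/(32t)}+1/L))$.

The proof combines four known techniques: entropy increments [BDKY], correlated sampling by exponential clocks [KT, BNS], the Lyons–Zheng martingale decomposition as used in [NPSS], and recovery from linear sketches [AKO, CM].

*Proof.* Map isolated vertices to themselves and ignore them. Let $P$ be the walk that stays put with probability $1/2$ and otherwise crosses a uniformly random incident edge. Let $P_a^s$ be its distribution after $s$ steps from $a$, and let $W_0,W_1,\dots$ be the stationary walk.

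Choose $s$ uniformly from $\{0,\dots,t-1\}$, and independent rate-one exponential variables $\xi_z$ for the vertices $z$. Define
$$c^*(a)=\arg\max_z P_a^s(z)/\xi_z.$$
Given $s$, the vertex $c^*(a)$ has law $P_a^s$. We prove (a) and (b) for $c^*$. We then compute a map $c$ with $\Pr[c(a)\ne c^*(a)]=O(1/L)$ for each $a$. This adds $O(\mu/L)$ to each expectation, which both bounds allow.

*Proof of (a).* Let $\mathcal E_s$ be the expected entropy of $P^s_{W_0}$, so $0\le\mathcal E_s\le\ln\nu$. Since $P_a^{s+1}=\sum_{a'}P(a,a')P_{a'}^s$, stationarity gives
$$\mathcal E_{s+1}-\mathcal E_s=\mathbb E\,\mathrm{KL}\big(P^s_{W_1}\,\|\,P^{s+1}_{W_0}\big).$$
Average over $s$ and apply the inequalities of Pinsker and Jensen:
$$\mathbb E\,\mathrm{TV}(P^s_{W_1},P^{s+1}_{W_0})\le\sqrt{L/(2t)}.$$
For a uniformly random oriented edge $aa'$, laziness shows that the left side equals
$$\tfrac12\,\mathbb E\big[\mathrm{TV}(P_a^s,P_a^{s+1})+\mathrm{TV}(P_{a'}^s,P_a^{s+1})\big].$$
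Hence $\mathbb E\,\mathrm{TV}(P_a^s,P_{a'}^s)\le\sqrt{2L/t}$.

Now fix $s,a,a'$ and put $p=P_a^s$, $p'=P_{a'}^s$. For $z$ in both supports,
$$\Pr[c^*(a)=c^*(a')=z]=\Big(\sum_x\max\Big\{\frac{p(x)}{p(z)},\frac{p'(x)}{p'(z)}\Big\}\Big)^{-1}\ge\frac{\min\{p(z),p'(z)\}}{1+\mathrm{TV}(p,p')}.$$
Summing over $z$ gives $\Pr[c^*(a)\ne c^*(a')]\le2\,\mathrm{TV}(p,p')$, which proves (a).

*Proof of (b).* Fix $s\ge1$, the case $s=0$ being trivial. Put $\Delta(a)=\mathbb E[g(W_1)-g(W_0)\mid W_0=a]\in[-1,1]$, and define
$$U=\sum_{i=0}^{s-1}\big(g(W_{i+1})-g(W_i)-\Delta(W_i)\big),\qquad U'=\sum_{i=1}^{s}\big(g(W_{i-1})-g(W_i)-\Delta(W_i)\big).$$
Both are sums of martingale differences bounded by $2$. For $U'$ this holds in reverse time, by reversibility. Moreover,
$$2(g(W_s)-g(W_0))=U-U'+\Delta(W_0)-\Delta(W_s).$$
So $|g(W_s)-g(W_0)|>y$ forces $\max(|U|,|U'|)>y-1\ge y/2$. By Azuma's inequality this has probability at most $4e^{-y^2/(32t)}$. Since $W_0$ is distributed proportionally to degree, (b) follows.

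*Computing $c$.* Assign each vertex independently to one of $L^{13}$ random buckets. Fix $a$, and give $z$ the mass $\kappa_z=P_a^s(z)/\xi_z$. Let $\kappa'\ge\kappa''$ be the two largest masses. With probability $1-O(1/L)$, all of the following hold.

1. We have $\kappa'\ge1/L$ and $\kappa'-\kappa''\ge1/(2L^3)$. Indeed, $1/\kappa'$ is exponential of rate one. By memorylessness, $1/\kappa''-1/\kappa'<1/L$ has probability at most $1/L$.
2. Every $\xi_z$ is at least $4^{-L}$, and $\sum_z\kappa_z\le L^2$. This follows from a union bound, the estimate $\mathbb E[\xi_z^{-1}\mathbf 1_{\xi_z\ge4^{-L}}]=O(L)$, and Markov's inequality.
3. The sum of $\kappa_z\kappa_{z'}$ over ordered pairs of distinct vertices sharing a bucket is at most $L^{-8}$. Given item 2, its expectation is at most $L^{-9}$.

If a bucket has total mass $\kappa_{\rm tot}$ and largest mass $\kappa_{\max}$, then
$$(\kappa_{\rm tot}-\kappa_{\max})^2\le\kappa_{\rm tot}^2-\sum_{z\text{ in the bucket}}\kappa_z^2\le L^{-8}.$$
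Thus the bucket of $c^*(a)$ is the heaviest, and $c^*(a)$ outweighs the rest of that bucket. Both margins are $\Omega(L^{-3})$. We define $c(a)$ by taking the heaviest bucket and a mass-weighted majority vote on each bit of the vertex names in it. If the result is not a vertex, we put $c(a)=a$.

For a given bucket, or a given bucket and bit, the required sums for all $a$ form the vector $P^sv$, where $v_z$ is $1/\xi_z$ or $0$. There are $O(L^{14})$ such vectors, and each costs $O(t(\nu+\mu))$ operations.

Additive error $L^{-4}$ suffices. Since $P$ is stochastic, rounding errors only add, so $O(L)$-bit fixed-point arithmetic is enough. Outside an event of probability $O(2^{-L})$, every $1/\xi_z$ can be generated to this precision from $O(L)$ random bits in $L^{O(1)}$ time. ∎

## 4. Sparsifying for random distance functions

A *star system* consists of a set $S$ of $N\le m/2$ vertices and $m$ stars on subsets of $S$. Star $e$ has vertex set $X_e$, with $1\le|X_e|\le L^3$. All its edges have the same positive integer length $\ell_e$, which fits in $O(1)$ words. We require the multigraph union $G^*$ of the stars to be connected. Let $M$ satisfy $m+\sum_e|X_e|\le M\le m^2$.

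Let $H$ be a connected spanning subgraph of $G^*$. A random *test function* of $H$ is a coordinate of Bourgain's embedding [Bou]. Choose a rate $\zeta$ uniformly from $\{2^{-1},\dots,2^{-L}\}$, include each vertex in a set $Z$ independently with probability $\zeta$, and put $f=d_H(\cdot,Z)$. If $Z$ is empty, put $f=0$. Define
$$\omega_H(X)=\mathbb E_f\big[\max_Xf-\min_Xf\big].$$

**Proposition 5.** Let $C_2=C_1+7$. In worst-case time $O(M\sqrt L\,\lambda^{5/2}+NL^{C_2})$ one can sample a connected spanning subgraph $H\subseteq G^*$ with $O(M/L^3+NL^{C_2})$ edges such that, for every $e$,
$$\omega_H(X_e)\le16L\ell_e\ \text{ always},\qquad\mathbb E\,\omega_H(X_e)\le24\ell_e.$$

*Proof.* The *slope* of $f$ on an edge $xy$ of length $\ell$ is $|f(x)-f(y)|/\ell$. A test function of $H$ has slope at most $1$ on every edge of $H$. Put $\alpha=8L$ and $q=L^{-C_1}$.

**Step 1: length classes.** An edge has class $i$ if its length lies in $[2^i,2^{i+1})$. Let $Q_i$ be the partition of $S$ into components of the edges of class less than $i-L$. In a minimum spanning tree of $G^*$, each part has diameter at most $N2^{i-L}\le2^i$.

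Let $\Gamma_i$ be the multigraph whose edges are the class-$i$ edges joining distinct parts, and whose vertices are the $N_i$ parts they touch. Choose a representative in each part. One run of Kruskal's algorithm constructs the tree and all nonempty $\Gamma_i$ in time $O(M\lambda+NL)$.

Class-$i$ edges lie inside parts of $Q_{i+L+1}$, so $|Q_i|-|Q_{i+L+1}|\ge N_i/2$. Telescoping gives $\sum_iN_i=O(NL)$.

**Step 2: a spanner.** In each $\Gamma_i$, use standard ball growing [PS]. Grow a breadth-first ball in the remaining graph until adding the next layer would at most double its size. Keep a breadth-first tree of the enlarged ball, delete the inner ball, and repeat. This takes linear time, keeps at most $2N_i$ edges, and joins the ends of each edge by at most $2L+1$ kept edges.

Let $H_0$ consist of all kept edges and the minimum spanning tree. It has $O(NL)$ edges. The ends of a class-$i$ edge are at $H_0$-distance at most
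$$(2L+1)2^{i+1}+(2L+2)2^i\le\alpha2^i.$$
Hence, for any $H\supseteq H_0$, test functions have slope at most $\alpha$ on all of $G^*$. In particular $\omega_H(X_e)\le2\alpha\ell_e=16L\ell_e$.

**Step 3: an edge sample.** Let $F$ contain each edge independently with probability $q$. For any fixed family $\mathcal Y$ of edge sets, Chernoff and union bounds show that, with probability at least $1-m^{-3}$,
$$|Y|\le q^{-1}\big(2|Y\cap F|+8\ln(m^3|\mathcal Y|)\big)\qquad\text{for all }Y\in\mathcal Y.\tag{1}$$
We apply this to the following families.

- The sets $Y_f$ of edges of slope greater than $1$, where $f$ ranges over all test functions of all connected spanning subgraphs. Such an $f$ is determined by a shortest-path forest, so there are at most $(M+1)^N$ of them.
- For each of the at most $m$ nonempty graphs $\Gamma_i$, the sets $Y_{c,D}$ of its edges $aa'$ that touch $D$ or have $c(a)\ne c(a')$. Here $c$ ranges over maps $V(\Gamma_i)\to V(\Gamma_i)$ and $D$ over vertex subsets. This family has at most $(2N_i)^{N_i}$ members.

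Call $F$ *good* if (1) holds for all these families and $|F|\le2qM$. This has probability $1-o(1)$.

**Step 4: adding violated stars.** This step is in the spirit of Clarkson's algorithm [Cla]. Set $H_1=H_0\cup F$. For $j=1,\dots,\alpha$:

1. Draw a test function $f_j$ of $H_j$ and an independent uniform threshold $\tau_j\in\{1,\dots,\alpha\}$.
2. *Flag* every star that contains an edge of slope greater than $\tau_j$.
3. Add all edges of the flagged stars to obtain $H_{j+1}$.

Return $H_J$ for a uniformly random $J\in\{1,\dots,\alpha\}$.

Fix a star $e$, and let $\gamma_j\in[0,\alpha]$ be the largest slope of $f_j$ on it. Given $f_j$, it is flagged in round $j$ with probability at least $(\gamma_j-1)/\alpha$. Once added, it is never flagged again. Therefore $\sum_j(\mathbb E\gamma_j-1)/\alpha\le1$, that is, $\mathbb E\gamma_J\le2$. It follows that
$$\mathbb E\,\omega_{H_J}(X_e)\le4\ell_e.\tag{2}$$

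Suppose $F$ is good. Since $Y_{f_j}\cap F=\emptyset$, inequality (1) shows that each round flags $O(NL/q)$ stars. Thus every $H_j$ has $O(qM+NL^5/q)$ edges. Computing all the $f_j$ takes time $O(M+NL^{C_2})$.

**Step 5: finding the flagged stars.** Before the rounds, consider each nonempty $\Gamma_i$ and each power of two $\sigma\in[\sqrt L,\alpha]$. Apply Lemma 4 to the spanning subgraph of $\Gamma_i$ formed by its $\mu_i$ edges in $F$. Take $t$ to be the largest power of two not exceeding $\sigma^2/(2^{13}\lambda)$. Call the resulting map $c_{i,\sigma}$, and list all edges of $\Gamma_i$ whose ends have different images. For good $F$, this preprocessing takes time $O(M\lambda+NL^{C_2})$.

Consider a round with function $f$ and threshold $\tau$. If $\tau<2\sqrt L$, examine all edges. Otherwise let $\sigma$ be the largest power of two not exceeding $\tau$. For each nonempty $\Gamma_i$, put
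$$c=c_{i,\sigma},\qquad g(a)=\frac{f(\text{representative of }a)}{2^{i+2}},\qquad D=\{a:|g(a)-g(c(a))|>\sigma/16\}.$$
Examine only the edges in $Y_{c,D}$. This takes time $O(N_i+|Y_{c,D}|)$.

No edge of slope greater than $\tau$ is missed. Since $f$ varies by at most $2^i$ on a part, such an edge of class $i$ joins distinct parts $a,a'$, and
$$|g(a)-g(a')|>(\sigma-2)/4\ge\sigma/8.$$
If $c(a)=c(a')$, then one of $a,a'$ must lie in $D$.

The flagged stars therefore do not depend on the maps $c_{i,\sigma}$. Consequently, **given $F$, the whole sequence $(f_j,\tau_j)$ is independent of these maps**, and Lemma 4(b) may be applied to $g$.

The function $g$ changes by at most $1$ along a sampled edge, because that edge belongs to $H_j$ and $2^i+2^{i+1}+2^i=2^{i+2}$. For $y=\sigma/16$ we have $y^2/(32t)\ge\lambda$. Lemma 4 now gives
$$\mathbb E\,|Y_{c,D}\cap F|=O(\mu_i\sqrt{L\lambda}/\tau).$$
For good $F$, apply (1) and sum over $i$. The expected search time in this round is
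$$O\big(M\sqrt{L\lambda}/\tau+NL^2/q\big).$$
This bound also holds when $\tau<2\sqrt L$. Since $\sum_j\mathbb E[1/\tau_j]=O(\lambda)$, the total expected time, given any good $F$, is $O(M\sqrt L\,\lambda^{3/2}+NL^{C_2})$.

**Step 6: a worst-case bound.** Abort Steps 3–5 if they exceed four times this time bound, or exceed the size bound of Step 4. A run succeeds with probability at least $1/2$. Make up to $\lambda$ independent runs and return the first successful output. If all fail, which has probability at most $1/L$, return $H_0$. By (2),
$$\mathbb E\,\omega_H(X_e)\le2\cdot4\ell_e+L^{-1}\cdot16L\ell_e=24\ell_e.\qquad∎$$

## 5. Reducing the number of vertices

Set
$$K=L^{C_2+2},\qquad\Lambda=4KL,\qquad k=\lceil2(C_2+4)/\varepsilon\rceil.$$
Let $b$ be the least power of two with $b^k\ge\Lambda$. Then $b\le2L^{\varepsilon/2}\le L$. Put $M=6kbm$.

Include each vertex $x$ in a set $S$ of *landmarks* independently with probability $\min\{1,\deg(x)/K\}$. Let $r(x)=d(x,S)$, and let $p(x)$ be a nearest landmark.

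We use truncated Thorup–Zwick bunches [TZ]. Give the vertices independent heights $h(z)\in\{0,\dots,k-1\}$, with $\Pr[h(z)\ge j]=b^{-j}$ for $j<k$. Taking the distance to the empty set to be infinite, define
$$\rho_j(x)=\min\{r(x)/2,\ d(x,\{z:h(z)\ge j\})\},$$
$$\psi_z(x)=\rho_{h(z)+1}(x)-d(x,z),\qquad B(x)=\{z:\psi_z(x)>0\}.$$
The functions $r$ and $\rho_j$ are $1$-Lipschitz, and $\psi_z$ is $2$-Lipschitz. For $x\notin S$,
$$\max_z\psi_z(x)\ge\frac{r(x)}{2k},\qquad d(x,p(z))\le2r(x)\quad\text{for all }z\in B(x).\tag{3}$$
For the first inequality, note that $\rho_0(x)=0$ and $\rho_k(x)=r(x)/2$. So some $j$ has $\rho_{j+1}(x)-\rho_j(x)\ge r(x)/(2k)$, and we take a nearest $z$ of height at least $j$. For the second, use $d(x,p(z))\le2d(x,z)+r(x)$ and $d(x,z)<r(x)/2$.

**Lemma 6.** With probability $1-O(1/m)$:

(i) We have $1\le|S|\le4m/K$, and every open ball $\{z:d(x,z)<r(x)\}$ has total degree at most $\Lambda$.

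(ii) Every $|B(x)|$ is at most $6kbL$, and $\sum_x\deg(x)|B(x)|\le3kbm$.

In this event, $r$, $p$, the $\rho_j$, and all bunches with their distances can be computed in time $O(M\lambda)$. Also, $\mathbb E[\,|B(x)|\mid S\,]\le kb$ whenever $S$ satisfies (i).

*Proof.* The bounds on $|S|$ follow from Chernoff's inequality. Order the vertices by distance from $x$. If the open ball at $x$ is too large, then the shortest prefix of total degree greater than $\Lambda$ contains no landmark. This has probability at most $e^{-\Lambda/K}=e^{-4L}$. A union bound proves (i). Fix such an $S$.

For $j<k-1$, order the vertices of height at least $j$ by distance from $x$. The height-$j$ members of $B(x)$ precede the first vertex of greater height. Their number is thus dominated by a geometric variable of mean $b$. The number of height-$(k-1)$ members is dominated by a binomial variable of mean at most $\Lambda b^{1-k}\le b$. Each of these $k$ counts exceeds $6bL$ with probability at most $2^{-6L}$. This gives the bounds on $|B(x)|$ and its expectation.

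The set $B(x)$ depends only on the heights of vertices $z$ with $d(x,z)<r(x)/2$. For such $z$ we have $d(x,z)<r(z)$. By (i), changing one height therefore changes $\sum_x\deg(x)|B(x)|$ by at most $\Lambda^2$. The sum has mean at most $2kbm$. By McDiarmid's inequality, it exceeds $3kbm$ with probability at most $\exp(-2m^2/(n\Lambda^4))$.

Compute $r$, $p$ and the $\rho_j$ by $O(k)$ runs of Dijkstra's algorithm. Since $\rho_j$ is $1$-Lipschitz, the set $\{x:\psi_z(x)>0\}$ contains every shortest path from $z$ to one of its members. A pruned search from $z$ therefore finds it while examining only its incident edges. By (ii), these searches take total time $O(M\lambda)$. ∎

If the bound on $|S|$, the bounds in (ii), or the time bound fails, we output a minimum spanning tree. Otherwise, for each edge $e=uv$ of $G$, form a star with an arbitrary center on
$$X_e=p\big(\{u,v\}\cup B(u)\cup B(v)\big),\qquad\ell_e=w_e+4r(u)+4r(v).$$
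We have $|X_e|\le L^3$ and $m+\sum_e|X_e|\le M$. The union $G^*$ is connected because $G$ is. So this is a star system on $S$.

By (3), $\ell_e$ is at least the diameter of $X_e$ in $G$. Hence $d_H\ge d$ on $S$ for every subgraph $H\subseteq G^*$.

## 6. Constructing the tree

**Proposition 7.** Fix the landmarks and bunches above. Let $H\subseteq G^*$ be a connected spanning subgraph with $O(M/L^2)$ edges and with $\omega_H(X_e)\le16L\ell_e$ for all $e$. In worst-case time $O(M\sqrt L\,\lambda)$ one can sample a dominating tree for $G$ with $O(n)$ nodes such that, for every edge $e=uv$,
$$\frac{\mathbb E\,d_T(u,v)}{w_e}=O\Big(1+|B(u)|+|B(v)|+kL\,\frac{\omega_H(X_e)}{\ell_e}\Big).\tag{4}$$

The rest of this section is the proof.

### 6.1 Definition and domination

Choose independently a uniformly random order of $S$, a uniform $\beta\in[1,2)$, and a uniform $\theta\in[1/4,3/4]$. For nonempty $Y\subseteq S$, let $\mathrm{first}_R(Y)$ be the earliest landmark within $H$-distance $R$ of $Y$.

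For $x\in S$ put $A_x=\{x\}$. For $x\notin S$ put $A_x=A_x(\theta)$, where
$$A_x(\vartheta)=\{p(z):\psi_z(x)\ge\vartheta\,r(x)/(2k)\},\qquad0<\vartheta\le1.$$
These sets are nonempty by (3), and they lie in $X_e$ for every edge $e$ at $x$.

Define the label $\mathrm{lab}_R(x)$ for $R>0$ as follows.

- If $R\ge r(x)/2$, it is $\mathrm{first}_R(A_x)$.
- If $R<r(x)/2$, it is the vertex $z$ with $d(x,z)\le R$ that lexicographically maximizes $(h(z),\text{name of }z)$. This vertex lies in $B(x)$, since $\rho_{h(z)+1}(x)>R$.

In both cases $d(x,\mathrm{lab}_R(x))\le5R$, by (3).

Level $i\in\mathbb Z$ has radius $R_i=\beta2^i$. At sufficiently high levels all vertices have the same label. At levels $i\le-2$, each vertex is its own label.

The *string* of $x$ lists, in decreasing order of $i$, the symbols $(i,\mathrm{lab}_{R_i}(x))$ for which $\mathrm{lab}_{R_i}(x)\ne\mathrm{lab}_{R_{i+1}}(x)$. Let $T$ be the trie of these strings, with $x$ placed at the end of its string. An edge carrying a level-$i$ symbol has length $40\cdot2^i$.

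Let $i$ be the highest level at which distinct vertices $x,y$ have different labels. The common prefix of their strings consists of their symbols above level $i$. At least one of the strings continues with a level-$i$ symbol. Their labels agree at level $i+1$, so
$$d(x,y)\le10R_{i+1}\le40\cdot2^i\le d_T(x,y)\le160\cdot2^i.\tag{5}$$
Thus $T$ is dominating. Suppressing degree-two nodes outside $V$ leaves $O(n)$ nodes.

### 6.2 Expected stretch

For nonnegative $\varphi$, a change of variables gives
$$\mathbb E_\beta\sum_iR_i\,\varphi(R_i)\le2\int_0^\infty\varphi(R)\,dR.\tag{6}$$
Let $n_R(Y)$ count the landmarks within $H$-distance $R$ of $Y$, and put
$$\Phi(Y)=\int_0^\infty\ln\big(n_R(Y)/|S|\big)\,dR.$$
This is finite and increases with $Y$.

**Lemma 8.** If $\emptyset\ne Y\subseteq Y'\subseteq X\subseteq S$, then
$$\int_0^\infty\Pr[\mathrm{first}_R(Y)\ne\mathrm{first}_R(Y')]\,dR\le\Phi(Y')-\Phi(Y)\le8L\,\omega_H(X).$$

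*Proof.* Write $a=n_R(Y)$ and $a'=n_R(Y')$. The probability in the integrand is $1-a/a'\le\ln(a'/a)$. This gives the first inequality.

For a test function $f$ with source set $Z$, the difference $\min_Yf-\min_{Y'}f$ is the measure of the radii $R$ for which $Z$ meets the $R$-neighborhood of $Y'$ but not that of $Y$. At rate $\zeta$, this event has probability
$$(1-\zeta)^a-(1-\zeta)^{a'}=\sum_{j=a}^{a'-1}\zeta(1-\zeta)^j.$$
For each $1\le j<|S|$, one of the $L$ rates satisfies $2j\le1/\zeta<4j$. For that rate the $j$th term is at least $1/(8j)$. The probability averaged over rates is therefore at least $\ln(a'/a)/(8L)$. Integrate over $R$ and use $\min_Yf-\min_{Y'}f\le\max_Xf-\min_Xf$. ∎

Fix an edge $e=uv$, and write $w=w_e$ and $\omega=\omega_H(X_e)$. By (5) and (6),
$$\mathbb E\,d_T(u,v)\le320\int_0^\infty\Pr[\mathrm{lab}_R(u)\ne\mathrm{lab}_R(v)]\,dR.$$
We split the integral into three ranges.

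**Radii between $r(u)/2$ and $r(v)/2$.** These contribute at most $w/2$.

**Radii below both values.** Suppose the labels differ, and say the lexicographically larger one, $z$, belongs to $u$. Then $z\in B(u)$ and $d(u,z)\le R<d(v,z)\le d(u,z)+w$. These radii contribute at most $w(|B(u)|+|B(v)|)$.

**Radii above both values.** We show that these contribute $O(kLw\,\omega/\ell_e)$.

If $r(u)<48kw$, then $\ell_e=O(kw)$. When the labels differ, one of them differs from $\mathrm{first}_R(X_e)$. Lemma 8 bounds the contribution by $16L\omega$, as required.

Otherwise $u,v\notin S$ and $\ell_e\le9r(u)$. Put $\eta=6kw/r(u)\le1/8$. Each function $\psi_z-\theta r/(2k)$ is $3$-Lipschitz, and $3w=\eta\,r(u)/(2k)$. Hence
$$A_u(\theta+\eta)\subseteq A_u(\theta)\cap A_v(\theta),\qquad A_u(\theta)\cup A_v(\theta)\subseteq A_u(\theta-\eta).$$
So the labels agree whenever $\mathrm{first}_R$ agrees on $A_u(\theta+\eta)$ and $A_u(\theta-\eta)$. By Lemma 8, the contribution is at most
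$$\mathbb E_\theta\big[\Phi(A_u(\theta-\eta))-\Phi(A_u(\theta+\eta))\big].$$
The step function $\vartheta\mapsto\Phi(A_u(\vartheta))$ is nonincreasing. Its jumps total at most $8L\omega$, again by Lemma 8. Each jump lies in $[\theta-\eta,\theta+\eta]$ with probability at most $4\eta$. The contribution is thus at most $32\eta L\omega=O(kLw\,\omega/\ell_e)$. This proves (4).

### 6.3 Running time

We cannot afford to write out every string. We write out the landmarks' strings, and represent each other string as a prefix of a landmark's string followed by a short suffix.

**Landmarks.** The *least-element list* of $s\in S$ contains the landmarks that are strictly closer to $s$ in $H$ than all earlier landmarks, together with their distances. It determines the string of $s$.

Cohen's algorithm [Coh] computes these lists by pruned Dijkstra searches, scanning the edges at a vertex once per entry of its list. A list's length is dominated by the number $\mathrm{rec}$ of records in a random permutation of $S$, and $\mathbb E\,2^{\mathrm{rec}}=|S|+1$. So with probability at least $1-2^{-2L}$, all lists have length at most $4L$. We stop if a list grows longer.

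Otherwise the lists and the landmarks' trie take time $O(M)$. Store each landmark's trie path in an array. Binary search then finds a landmark's label at a given level, or the highest level at which two landmarks differ, in time $O(\lambda)$.

**Other vertices.** For $x\notin S$, let $i_0$ be the least level with $R_{i_0}\ge r(x)/2$. Let $i_1\ge i_0$ be least such that all members of $A_x$ have equal labels at every level $i\ge i_1$. Put $D_x=i_1-i_0$. The string of $x$ has three pieces.

1. At levels at least $i_1$, it is a prefix of the string of any $s\in A_x$.
2. At each level in $[i_0,i_1)$, its label is the earliest of the labels of the members of $A_x$. These labels take time $O(|A_x|D_x\lambda)$ in total.
3. Below $i_0$, it has at most $|B(x)|$ symbols. They are found by sorting $B(x)$ by distance and taking running maxima.

Insert the explicit symbols into the trie in order of depth. At each depth, sort the triples (parent node, level, label) to identify equal nodes. The total time is
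$$O\big(M\lambda(1+\bar D)\big),\qquad\text{where }\bar D=\frac1M\sum_{x\notin S}|A_x|D_x.\tag{7}$$
The value $\bar D$ itself can be computed beforehand in time $O(M\lambda)$.

**Bounding $\bar D$.** Since $2^{i_0}\ge r(x)/4$,
$$2^{D_x}\le1+\frac8{r(x)}\sum_{s\in A_x}\sum_iR_i\,\mathbf 1\big[\mathrm{first}_{R_i}(\{s\})\ne\mathrm{first}_{R_i}(A_x)\big].$$
Let $e$ be the first edge of a shortest path from $x$ to $S$. Then $\ell_e\le9r(x)$, so $\omega_H(X_e)=O(Lr(x))$. Also $|A_x|\le L^3$. For each fixed $\theta$, inequality (6) and Lemma 8 give $\mathbb E\,2^{D_x}=O(L^5)$. Since $\sum_{x\notin S}|A_x|\le M$, convexity yields
$$\mathbb E\,2^{\bar D}=O(L^5).\tag{8}$$

Accept a choice of the order, $\beta$ and $\theta$ if all lists have length at most $4L$ and $\bar D\le2\sqrt L$. By (8), a choice is rejected with probability at most $2^{-\sqrt L}$. Try up to $\lceil\sqrt L\rceil$ independent choices, and build the tree for the first accepted one. If all are rejected, which has probability at most $1/m$, output a minimum spanning tree. This takes worst-case time $O(M\sqrt L\,\lambda)$ and changes (4) by only a constant factor.

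**Precision.** Radii are compared only with half-integers of $O(1)$ words, so $O(1)$ words of $\beta$ determine all labels. Draw $\theta$ from a dyadic grid of spacing at most $1/(4\max_x r(x)+4)$. The spacing is then at most $\eta$, so the probability $4\eta$ in Section 6.2 becomes at most $6\eta$. Nothing else changes. This completes the proof of Proposition 7. ∎

## 7. Proofs of the theorems

**Proof of Theorem 1.** Build the star system of Section 5 and apply Proposition 5. Since $N\le4m/K$, we have $NL^{C_2}\le4m/L^2$. Thus $H$ satisfies the hypotheses of Proposition 7.

Take expectations in (4), using Lemma 6 and $\mathbb E\,\omega_H(X_e)\le24\ell_e$. Every edge $e=uv$ satisfies
$$\mathbb E\,d_T(u,v)=O(kb+kL)\,w_e=O(\varepsilon^{-1}\log n)\,w_e.$$
Summing along a shortest path extends this bound to all pairs. The worst-case running time is
$$O(M\sqrt L\,\lambda^{5/2})=O(kmL^{1/2+\varepsilon/2}\lambda^{5/2})=O(m\log^{1/2+\varepsilon}n).\qquad∎$$

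**Proof of Theorem 2.** Choose $C$ so that the hypothesis implies $m\ge nK$ for large $n$. Skip the vertex sampling and take $S=V$, $k=1$ and $M=3m$. Then $r=0$, all bunches are empty, $X_{uv}=\{u,v\}$, and $\ell_e=w_e$. Propositions 5 and 7 give expected stretch $O(L)$ in time $O(m\sqrt L\,\lambda^{5/2})$. ∎

**Proof of Theorem 3.** Normalize so that $\sum_e\delta_e=1$. Build the star system of Section 5, and the spanner $H_0$ from Steps 1–2 of Proposition 5. Form $H$ by adding each star $e$ independently with probability $\min\{1,\delta_em/L^5\}$, with nonzero probabilities rounded up to powers of two. The expected size of $H$ is $O(m/L^2)$.

Say that a function *violates* a star if it has slope greater than $1$ on one of the star's edges. Consider any of the at most $(M+1)^N$ possible test functions. If the stars it violates have total demand greater than $1/L$, then the probability that none of them is added is at most $\exp(-m/L^6)$.

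We have $N\ln(M+1)=o(m/L^6)$, and a test function of $H$ violates no added star. So with probability $1-O(1/m)$, every test function of $H$ violates total demand at most $1/L$. Such a function varies by at most $2\ell_e$ on an unviolated star $e$, and by at most $16L\ell_e$ on any star. Therefore
$$\mathbb E\sum_e\delta_e\,\frac{\omega_H(X_e)}{\ell_e}=O(1).$$
Resample $H$ until its size is at most twice the bound on its expectation. This at most doubles the displayed quantity.

Now use the construction of Section 6, replacing the acceptance condition $\bar D\le2\sqrt L$ by $\bar D\le6\lambda$, and repeat until a choice is accepted. By (8), each choice is accepted with probability at least $1/2$. By (7), the total expected time is $O(M\lambda^2)=O(m\log^\varepsilon n)$. Averaging (4) with weights $\delta_e$ gives expected average stretch $O(kL)=O(\varepsilon^{-1}\log n)$. ∎
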